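\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbf R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\mathbf T}
\renewcommand{\P}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathbf m}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\YAE}{Y^{a,b}_{\ell,\m}}

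\title[The Hilbert scheme of toric arrangements]{The Hilbert scheme of toric arrangements in products of chains of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini and Esteves attached to a graph a family of arrangements of toric varieties in a product $\R$ of doubly infinite chains of projective lines. They gave equations for the underlying sets and realized the arrangements as limits of a torus.

We determine, over any locally Noetherian base, all flat families of closed subschemes of $\R$ which have the Hilbert polynomial of these arrangements and, like them, are proper over the factors indexed by each spanning tree. No torus action is assumed. Every such family is cut out by binomials indexed by cycles, and its fibers are reduced and Cohen--Macaulay. The coefficients are subject only to a cubic relation for each theta subgraph and a nonvanishing condition.

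We then characterize the degenerations of the torus and the arrangements of Amini and Esteves among these subschemes. All the subschemes are degenerations of the torus exactly when the graph has no cycle of length at least three. The classification holds for every loopless matroid, and is nonempty exactly for the orientable ones.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{AE1,AE2,AE3}, Amini and Esteves describe the limits of a line bundle along a smoothing of a nodal curve by means of arrangements of toric varieties. Here we compute the part of the Hilbert scheme in which these arrangements lie. We begin by recalling their results and the question they leave open.

\subsection{Toric arrangements}
Let $\kappa$ be an algebraically closed field and $G=(V,E)$ a finite connected loopless graph with an orientation $\mathfrak o$. For each $e\in E$ let $\R_e$ be a chain of projective lines indexed by $\Z$, and put $\R:=\prod_e\R_e$. The orientation embeds $\T:=\Gm^V/\Gm$ in $\Gm^E$, which acts on $\R$.

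Given lengths $\ell\in\Z_{>0}^E$, a twisting $\m\in\Z^E$ and characters $a,b\in(\kappa^*)^E$, Amini and Esteves construct a union $\YAE\subseteq\R$ of closures of $\T$-orbits, which meet according to a Voronoi tiling. They give binomial equations for $\YAE$ as a subset of $\R$ \cite[Thm.~6.3]{AE2}, and exhibit it as the special fiber of a family with generic fiber $\T$ \cite[Thm.~7.2]{AE2}. The binomials are introduced with arbitrary coefficients, with a view to studying moduli in a ``Hilbert scheme'' of $\R$. They are analyzed, however, only for the coefficients that come from a quadruple $(\ell,\m,a,b)$.

\begin{question}\label{question}
Which coefficients give flat families? Does every flat deformation of $\YAE$ in $\R$ arise in this way? Among the subschemes so obtained, which are degenerations of $\T$, and which are of the form $\YAE$?
\end{question}

We answer all three parts.

\subsection{The Hilbert scheme}\label{sec:introhilb}
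We let the chains deform as well. Let $S$ be a scheme with regular functions $t_{e,i}$, for $(e,i)\in\wt E:=E\times\Z$. Take a projective line over $S$ with coordinates $(x_{e,i}:y_{e,i})$ for each $(e,i)$. Let $\cR_e$ be the $S$-scheme given by
\begin{equation}\label{chain}
x_{e,i}\,y_{e,j}=t_{e,i}\cdots t_{e,j-1}\;y_{e,i}\,x_{e,j}\qquad(i<j)
\end{equation}
and by the condition that neither all the $x_{e,i}$ nor all the $y_{e,i}$ vanish; see Subsection~\ref{sec:chains}. Put $\cR_F:=\prod_{e\in F}\cR_e$ for $F\subseteq E$, and $\cR:=\cR_E$. Over a field, when all $t_{e,i}$ are zero, we write $\R_F$ and $\R$.

For $u\colon\wt E\to\Z$ of finite support, set
\begin{equation}\label{hilbpoly}
h(u):=\sum_{F\subseteq E\text{ a forest}}\ \prod_{e\in F}\Big(\sum_{i\in\Z}u_{e,i}\Big).
\end{equation}
As $\R$ is not of finite type, we measure subschemes through the truncations $I_n:=E\times[-n,n]$.

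\begin{defi}\label{def:type}
A closed subscheme $Y\subseteq\R$ over a field is \emph{of type $G$} if
\begin{itemize}
\item[(a)] for each $n\geq1$, the scheme-theoretic image of $Y$ in $(\P^1)^{I_n}$ has multigraded Hilbert polynomial $h$;
\item[(b)] for each spanning tree $B$, the projection $Y\to\R_B$ is proper.
\end{itemize}
\end{defi}

Nothing is assumed about reducedness or about the action of $\T$. We will see that each $\YAE$ is of type $G$.

Let $\wt G$ be the graph with edge set $\wt E$ obtained by replacing each edge of $G$ with infinitely many parallel copies. We view its oriented cycles as vectors $\gamma\in\{0,\pm1\}^{\wt E}$. Among them are the \emph{digons} $\delta_{e,i,j}:=(e,i)-(e,j)$ for $i<j$. For a sign vector $\sigma$ of finite support, put
\[
X^\sigma:=\prod_{\sigma_\epsilon=1}x_\epsilon\prod_{\sigma_\epsilon=-1}y_\epsilon .
\]

\begin{defi}\label{def:adm}
A system $z$ of points $z_\gamma=(p_\gamma:q_\gamma)\in\P^1(S)$, indexed by the oriented cycles of $\wt G$, is \emph{admissible} if the following hold.
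\begin{itemize}
\item[(A1)] $z_{-\gamma}=(q_\gamma:p_\gamma)$, and $z_{\delta_{e,i,j}}=(1:t_{e,i}\cdots t_{e,j-1})$.
\item[(A2)] If $\gamma_1,\gamma_2,\gamma_3$ are the cycles of a theta subgraph of $\wt G$, oriented so that their sum is zero, then $p_{\gamma_1}p_{\gamma_2}p_{\gamma_3}=q_{\gamma_1}q_{\gamma_2}q_{\gamma_3}$.
\item[(A3)] Lift an oriented cycle of $G$ to $\wt G$, and let the lift of one of its edges run through all its copies. Then neither the resulting $p_\gamma$ nor the resulting $q_\gamma$ have a common zero on $S$.
\end{itemize}
We let $Y_z\subseteq\cR$ be the closed subscheme defined by the binomials $p_\gamma X^\gamma-q_\gamma X^{-\gamma}$.
\end{defi}

\begin{thm}\label{main}\
\begin{enumerate}
\item If $z$ is admissible, then $Y_z$ is flat over $S$, with geometrically reduced Cohen--Macaulay fibers of pure dimension $|V|-1$. Its fibers over the points where all the $t_{e,i}$ vanish are of type $G$.
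\item Conversely, suppose that $S$ is connected and locally Noetherian, and that each $t_{e,i}$ vanishes at every point of $S$. Let $Y\subseteq\cR$ be a closed subscheme, flat over $S$, with fibers of type $G$. Then, for a suitable choice of $\mathfrak o$, we have $Y=Y_z$ for a unique admissible $z$. In particular, $Y$ is $\T$-invariant.
\end{enumerate}
\end{thm}

With $t_{e,i}=0$, this computes the Hilbert functor of subschemes of type $G$ inside an infinite product of projective lines. This functor is what we mean by the Hilbert scheme. With nilpotent $t_{e,i}$, the theorem also describes all embedded deformations along infinitesimal smoothings of the chains.

\subsection{Degenerations of tori}
The first part of the theorem sharpens the two results of Amini and Esteves recalled above.

\begin{cor}\label{corAE}
The equations of \cite[Thm.~6.3]{AE2} define $\YAE$ as a reduced scheme, and those indexed by oriented cycles suffice. This scheme is Cohen--Macaulay and of type $G$. The family of \cite[Thm.~7.2]{AE2}, read as in Remark~\ref{rem:sign}, is flat.
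\end{cor}

The second part lets us prove converses. Call $Y\subseteq\R$ a \emph{degeneration of the torus} if it is the special fiber of the closure in $\cR$ of a translate of $\T$ in the generic fiber $\Gm^E$. The base may be any valuation ring containing $\kappa$ with residue field $\kappa$, and the $t_{e,i}$ any nonzero elements of its maximal ideal.

For a finite sequence $\gamma_1,\dots,\gamma_s$ of oriented cycles of $\wt G$, consider the equation
\begin{equation}\label{balance}
p_{\gamma_1}\cdots p_{\gamma_s}=q_{\gamma_1}\cdots q_{\gamma_s}.
\end{equation}
Let $\rho\colon\Z^{(\wt E)}\to\Z^E\oplus\Z^E$ send the generator $(e,i)$ to $(\one_e,-i\one_e)$. The group $\Z^E$ acts on $\wt G$ by shifting the copies of each edge. Call $z$ \emph{periodic} if the set of $\gamma$ with $p_\gamma=0$ is stable under a subgroup of rank $|V|-1$.

\begin{thm}\label{thm:deg}
Consider admissible systems $z$ over $\kappa$, with all $t_{e,i}=0$.
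\begin{enumerate}
\item $Y_z$ is a degeneration of the torus if and only if \eqref{balance} holds whenever $\sum\gamma_k=0$.
\item $Y_z$ is one of the $\YAE$ if and only if $z$ is periodic and \eqref{balance} holds whenever $\sum\rho(\gamma_k)=0$.
\item Every $Y_z$ is a degeneration of the torus if and only if $G$ has no cycle of length at least three.
\end{enumerate}
\end{thm}

The graphs in (3) are the dual graphs of Osserman's curves of pseudocompact type \cite{Oss}.

Definition~\ref{def:type} makes sense for any loopless matroid, and we prove Theorem~\ref{main} in that generality. The Hilbert functor splits into one nonempty piece for each orientation of the matroid. In particular, it is nonempty if and only if the matroid is orientable; see Corollary~\ref{cor:orient}.

\subsection{Earlier work}
Closures of unimodular subtori in a finite product of projective lines were studied by Bayer, Popescu and Sturmfels \cite{BPS}. Their ideals are generated by circuit binomials and have squarefree initial ideals, so Corollary~\ref{corAE} is close to their work. Novik, Postnikov and Sturmfels \cite{NPS} extended these monomial ideals to oriented matroids and proved them Cohen--Macaulay. Subschemes of $(\P^1)^n$ with the Hilbert polynomial of a matroid are called kindred by Eur, Fink and Larson \cite{EFL}, who build on Brion \cite{Bri} and on Conca, De Negri and Gorla \cite{CDG}. We use their results, and borrow from them the idea of passing to generic coordinates.

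Moduli of \emph{invariant} subschemes in finite type are the subject of toric Hilbert schemes \cite{PS,HS} and of stable toric varieties \cite{Ale}. There the action is part of the data, whereas in Theorem~\ref{main} it is a conclusion. Condition (A2) is a scheme-theoretic counterpart of Las Vergnas' criterion, which tests single-element extensions of oriented matroids in rank two \cite[Thm.~7.1.8]{OM}. The obstruction in Theorem~\ref{thm:deg}(3) is the Pappus configuration, a familiar source of noncoherent rhombic tilings; see \cite{ER}. Finally, Esteves, Nigro and Rizzo \cite{ENR} use a Hilbert scheme of chains of rational curves to study limit linear series, and point to the $\YAE$ as the difficulty in treating all nodal curves.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and recalls the facts we need. The two parts of Theorem~\ref{main} are proved in Sections~\ref{sec:flat} and~\ref{sec:hilb}. In Section~\ref{sec:deg} we return to graphs and prove Corollary~\ref{corAE} and Theorem~\ref{thm:deg}.

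\section{Matroids, chains and kindred ideals}\label{sec:prelim}

Until the end of Section~\ref{sec:hilb}, $M$ is a loopless matroid of rank $r$ on a finite set $E$. For the matroid of $G$, independent sets, bases and circuits are forests, spanning trees and cycles. With this dictionary, \eqref{hilbpoly} and Definition~\ref{def:type} define $h$ and subschemes \emph{of type $M$}. We write $\one_D$ for the characteristic vector of a set $D$.

\subsection{Orientations and pencils}
An \emph{orientation} of $M$ assigns to each circuit $C$ two opposite vectors $\pm\gamma\in\{0,\pm1\}^E$ with support $C$, the \emph{signed circuits}. They must satisfy the elimination axiom: if $\gamma\neq-\gamma'$ and $\gamma_e=-\gamma'_e\neq0$, there is a signed circuit $\gamma''$ with $\gamma''_e=0$ and $\gamma''_g\in\{0,\gamma_g,\gamma'_g\}$ for all $g$. By a theorem of Bland and Las Vergnas, every orientation of the matroid of $G$ comes from an orientation of the edges of $G$ \cite[Cor.~7.9.4]{OM}.

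For $F\subseteq E$ and $\alpha\in\Z^F$, let $F_\alpha:=\{(e,\alpha_e)\mid e\in F\}$. Let $\wt M$ be the matroid on $\wt E$ whose independent sets are the $F_\alpha$ with $F$ independent. Its circuits are the digons $\{(e,i),(e,j)\}$ and the $C_\alpha$ with $C$ a circuit of $M$. Thus $h(u)$ is the sum of $\prod_{\epsilon\in I}u_\epsilon$ over the independent sets $I$ of $\wt M$. A sign vector $\sigma$ on $F$ lifts to a sign vector $\sigma_\alpha$ on $F_\alpha$. An orientation of $M$ induces one of $\wt M$, with signed circuits $\gamma_\alpha$ and $\pm\delta_{e,i,j}$.

A \emph{pencil} is a union $D$ of two circuits of $\wt M$ which has rank $|D|-2$. The dual of the restriction $\wt M|D$ is loopless of rank two. Its parallel classes $P_1,\dots,P_n$ partition $D$, and the circuits in $D$ are the $D-P_i$.

Suppose $M$ is oriented. An oriented matroid of rank two is represented by vectors in the plane, which we may order by slope. So we can number the classes and choose signed circuits $\gamma_i$ with support $D-P_i$ such that, after changing the signs of some coordinates,
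\begin{equation}\label{standard}
\gamma_i=-1\text{ on }P_j\text{ for }j<i,\qquad \gamma_i=1\text{ on }P_j\text{ for }j>i.
\end{equation}
The \emph{rotation} $(\gamma_2,\dots,\gamma_n,-\gamma_1)$ is another such choice. Writing $z_{\gamma_i}=(p_i:q_i)$, the \emph{relations of the pencil} are
\begin{equation}\label{pencil}
p_iq_jp_k=q_ip_jq_k\quad\text{for all }i<j<k,\qquad\text{both sides being zero if }n\geq4.
\end{equation}
They are invariant under rotation. We define admissible systems and $Y_z$ for an orientation of $M$ as in Definition~\ref{def:adm}, with (A2) meaning that \eqref{pencil} holds for every pencil. In $\wt G$, a pencil is a pair of cycles with at most one common vertex ($n=2$) or a theta subgraph ($n=3$). So the two definitions agree.

\subsection{Chains}\label{sec:chains}
Let $m\geq n\geq1$, and consider the subscheme of $(\P^1_S)^{[-m,m]}$ given by \eqref{chain}. Its open subscheme $y_{e,i}x_{e,i+1}\neq0$ is the hypersurface
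\[
\frac{x_{e,i}}{y_{e,i}}\cdot\frac{y_{e,i+1}}{x_{e,i+1}}=t_{e,i}
\]
in $\mathbf A^2_S$, because these two ratios determine the other coordinates. The union of these open subschemes for $-n\leq i<n$ is the locus $\cR^{(n)}_e$ where $y_{e,-n}x_{e,n}\neq0$. It does not depend on $m$, and $\cR_e$ is the increasing union of the $\cR_e^{(n)}$, as in \cite[\S7.1]{AE2}. Put $\cR^{(n)}:=\prod_e\cR^{(n)}_e$. A \emph{chart} of $\cR_F$ is a product of hypersurfaces as above, one for each $e\in F$.

For $\alpha\in\Z^F$, let $\P^*_\alpha\subseteq\cR_F$ be the open subscheme where $\prod_{e\in F}x_{e,\alpha_e}y_{e,\alpha_e}\neq0$. The ratios $x_{e,\alpha_e}/y_{e,\alpha_e}$ identify it with $\Gm^F$. In $\R_F$ its closure is a component $\P_\alpha\cong(\P^1)^F$, on which $x_{e,j}=0$ for $j<\alpha_e$ and $y_{e,j}=0$ for $j>\alpha_e$.

\subsection{Kindred ideals}
Let $(A,\n)$ be a local ring. Let $A[x,y]$ be the polynomial ring in all the $x_\epsilon,y_\epsilon$, graded by $\deg x_\epsilon=\deg y_\epsilon=\one_\epsilon$. A \emph{form} is a homogeneous element, and it is \emph{primitive} if it is nonzero modulo $\n$. A homogeneous ideal $J$ is \emph{kindred} if $(A[x,y]/J)_u$ is free of rank $h(u)$ for every $u\geq0$. We let $Z_n(J)\subseteq(\P^1_A)^{I_n}$ be defined by the forms of $J$ in the variables of $I_n$.

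\begin{thm}[{\cite[Cor.~2.6, Cor.~2.8, Prop.~2.10]{EFL}}]\label{EFL}
Let $k$ be a field and $Z\subseteq(\P^1_k)^{I_n}$ a closed subscheme with Hilbert polynomial $h$. Then $Z$ is geometrically reduced and Cohen--Macaulay of pure dimension $r$. For $u\geq0$, the sheaf $\cO_Z(u)$ has no higher cohomology and all its sections are restrictions of forms. For each coordinate projection $\pi$, we have $\pi_*\cO_Z=\cO_{\pi(Z)}$.
\end{thm}

For a closed subscheme $Y\subseteq\R_F$, let $J(Y)$ be the ideal generated by the forms in the variables of $F\times\Z$ that vanish on $Y$. By Theorem~\ref{EFL}, Condition (a) of Definition~\ref{def:type} says exactly that $J(Y)$ is kindred.

\begin{lemma}\label{cutout}
Every closed subscheme $Y\subseteq\R_F$ is cut out by $J(Y)$.
\end{lemma}

\begin{proof}
A chart $U$ is the nonvanishing locus of a monomial $s=\prod_e y_{e,i_e}x_{e,i_e+1}$. This monomial is zero outside a finite union of components of $\R_F$. Let $W$ be a quasi-compact open neighborhood of that union. A function on $U$ can be written as $f/s^m$ with $f$ a form. If it vanishes on $Y\cap U$, then $s^Nf$ vanishes on $Y\cap W$ for large $N$, and hence on $Y$.
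\end{proof}

\section{Binomial subschemes I: Flatness}\label{sec:flat}

This section proves the first part of Theorem~\ref{main}. We show that being kindred can be tested on pencils, and then carry out the test for binomials.

\subsection{Reduction to pencils}

\begin{prop}\label{groebner}
For each circuit $C$ of $\wt M$, let $f_C\in A[x,y]$ be a primitive form of degree $\one_C$. Let $J$ be the ideal they generate. Then $(A[x,y]/J)_u$ is generated by $h(u)$ elements. If it is free of rank $h(u)$ for $u=\one_D$ and every pencil $D$, then $J$ is kindred.
\end{prop}

\begin{proof}
We may restrict to the variables of a finite set $I\subset\wt E$. After a faithfully flat local extension, we may assume that $A/\n$ is infinite. Choose a point of $(\P^1)^I$ over $A/\n$ at which no $f_C$ vanishes, and move it to $y=0$ by a linear change in each pair of variables. Up to a unit, $f_C$ is now monic with leading monomial $x^C:=\prod_{\epsilon\in C}x_\epsilon$, for any term order with $x_\epsilon>y_\epsilon$. Call a monomial \emph{standard} if no $x^C$ divides it. There are $h(u)$ standard monomials of degree $u$, and they generate $(A[x,y]/J)_u$.

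Any two circuits $C,C'$ are joined by a sequence of circuits in $W:=C\cup C'$ in which the union of any two consecutive terms is a pencil. Indeed, let $\nu$ be the rank of the dual of $\wt M|W$. The circuits in $W$ are the complements of the hyperplanes of this dual. Each hyperplane is spanned by an independent set of size $\nu-1$, and any two such sets are connected by single exchanges. An exchange either fixes the hyperplane or replaces it with one meeting it in a flat of rank $\nu-2$. The complement of this flat is a pencil.

It follows that the syzygies of the monomials $x^C$ are generated by those of the pairs $C,C'$ whose union is a pencil $D$. The $S$-polynomial of such a pair reduces to a combination of standard monomials lying in $J_{\one_D}$. By hypothesis, the standard monomials of degree $\one_D$ form a basis of the quotient, so this combination is zero. Buchberger's criterion, which holds over any ring for monic polynomials, shows that the $f_C$ form a Gr\"obner basis. So the standard monomials form a basis in every degree.
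\end{proof}

\begin{cor}\label{generators}
Let $J$ be kindred. For each circuit $C$ of $\wt M$, the module $J_{\one_C}$ is generated by a primitive form $f_C$. The forms of $J$ in the variables of any $I\subseteq\wt E$ are generated by the $f_C$ with $C\subseteq I$.
\end{cor}

\begin{proof}
The first statement holds because $h(\one_C)=2^{|C|}-1$. In degree $u$, the quotient by the $f_C$ is generated by $h(u)$ elements and surjects onto the free module $(A[x,y]/J)_u$ of rank $h(u)$. So the two coincide.
\end{proof}

\subsection{Binomials on a pencil}

\begin{prop}\label{binomial}
Fix an orientation of $M$ and a system $z$ over $A$ satisfying {\rm(A1)}. The ideal $J_z$ generated by the $p_\gamma X^\gamma-q_\gamma X^{-\gamma}$ is kindred if and only if $z$ satisfies {\rm(A2)}.
\end{prop}

\begin{proof}
Fix a pencil $D$. By Proposition~\ref{groebner}, it is enough to show that \eqref{pencil} holds if and only if $(A[x,y]/J_z)_{\one_D}$ is free of rank
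\[
h(\one_D)=2^{|D|}-1-\sum_{i=1}^n\big(2^{|P_i|}-1\big).
\]
Exchanging some $x_\epsilon$ with $y_\epsilon$, we may assume \eqref{standard}. Let $f_i$ be the binomial of $\gamma_i$. Put
\[
\xi_i:=\prod_{\epsilon\in P_i}x_\epsilon,\qquad \eta_i:=\prod_{\epsilon\in P_i}y_\epsilon,\qquad
\tau_i:=\eta_1\cdots\eta_i\,\xi_{i+1}\cdots\xi_n\quad(0\leq i\leq n),
\]
and let $\bar\tau_i$ be obtained from $\tau_i$ by exchanging $\xi$ and $\eta$. As $\bar\tau_0=\tau_n$ and $\bar\tau_n=\tau_0$, this gives $2n$ monomials.

The module $(J_z)_{\one_D}$ is spanned by the $\mu f_i$, with $\mu$ a monomial of degree $\one_{P_i}$. Each product with $\mu\neq\xi_i,\eta_i$ is primitive and shares no monomial with any other product. The remaining products are
\begin{equation}\label{tau}
\xi_if_i=p_i\tau_{i-1}-q_i\bar\tau_i,\qquad \eta_if_i=p_i\tau_i-q_i\bar\tau_{i-1}.
\end{equation}
Let $Q$ be the quotient of the free module on the $2n$ monomials by \eqref{tau}. Counting ranks, we must show that \eqref{pencil} holds if and only if $Q$ is free of rank $n-1$.

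If $n=2$, then $Q$ is a tensor product of two free modules of rank one, and \eqref{pencil} is empty.

If $n=3$, the matrix of \eqref{tau} splits into two $3\times3$ blocks, on $\tau_0,\tau_2,\bar\tau_1$ and on $\tau_1,\tau_3,\bar\tau_2$. Each has rank at least two modulo $\n$ and determinant $\pm\Delta$, where $\Delta:=p_1q_2p_3-q_1p_2q_3$. Hence $Q\cong(A/\Delta)^2$, as required.

Let $n\geq4$. We first check that under either condition all the $p_i$ are units after some rotations. Assume \eqref{pencil}, and choose for each $i$ a unit among $p_i,q_i$. The resulting word in the letters $p,q$ has no subsequence $pqp$ or $qpq$, so it changes letter at most once. A rotation moves the first letter to the end and switches it. Thus rotations turn the word into $p\cdots p$.

Assume instead that $Q$ is free of rank $n-1$. View \eqref{tau} as linear equations over $A/\n$ in the pairs $v_i=(\tau_i,\bar\tau_i)$, arranged in a circle of length $n$. The space of solutions has dimension $n-1$. If $p_iq_i\notin\n$, then $v_{i-1}$ and $v_i$ determine each other. If $q_i\in\n$, then $\tau_{i-1}=\tau_i=0$, and if $p_i\in\n$, then $\bar\tau_{i-1}=\bar\tau_i=0$. Let $c$ be the number of indices with $p_iq_i\in\n$. If $c=0$, the dimension is at most $2<n-1$. So $c>0$, and these indices cut the circle into $c$ arcs, each contributing at most one to the dimension. Hence $c\geq n-1$. A change of letter between two adjacent such indices forces the pair between them to vanish. If $c=n$, there is therefore exactly one change along $\gamma_1,\dots,\gamma_n,-\gamma_1$. If $c=n-1$, rotate so that $p_nq_n\notin\n$; then there is no change along $\gamma_1,\dots,\gamma_{n-1}$. In both cases rotations make all the $p_i$ units.

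We may now assume $p_i=1$ for all $i$. Eliminating $\tau_0,\dots,\tau_n$, we present $Q$ by the generators $\bar\tau_1,\dots,\bar\tau_{n-1}$ and the relations
\[
q_i\bar\tau_{i-1}=q_{i+1}\bar\tau_{i+1}\quad(0<i<n),\qquad\text{where }\bar\tau_0=q_n\bar\tau_{n-1}\text{ and }\bar\tau_n=q_1\bar\tau_1 .
\]
As $n\geq4$, each relation involves two distinct generators. So $Q$ is free of rank $n-1$ if and only if $q_2=\dots=q_{n-1}=q_1q_n=0$. When all $p_i=1$, this is equivalent to \eqref{pencil}.
\end{proof}

\subsection{The families $Y_z$}
The next theorem contains Theorem~\ref{main}(1).

\begin{thm}\label{thm:flat}
Fix an orientation of $M$, and let $z$ be a system over a scheme $S$ satisfying {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}
\item $Y_z$ is flat over $S$, with geometrically reduced Cohen--Macaulay fibers. The nonempty fibers have pure dimension $r$.
\item If $z$ is admissible, then $\pi_B\colon Y_z\to\cR_B$ is proper and surjective for each basis $B$.
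\item Suppose moreover that $S$ is the spectrum of a field and all $t_{e,i}=0$. Then $\pi_{B*}\cO_{Y_z}=\cO_{\R_B}$, and $\pi_B$ is an isomorphism over each $\P^*_\alpha$. Also $J(Y_z)=J_z$, so $Y_z$ is of type $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z_m\subseteq(\P^1_S)^{I_m}$ be defined by the binomials of the circuits in $I_m$. By Proposition~\ref{binomial}, it is flat over $S$ with Hilbert polynomial $h$. For $m\geq n$, the $Z_m\cap\cR^{(n)}$ are open in $Z_m$ and form a decreasing sequence of closed subschemes of $\cR^{(n)}$, with intersection $Y_z\cap\cR^{(n)}$. A filtered colimit of flat modules is flat, so $Y_z$ is flat. Over a field the sequence is eventually constant, and the rest of (1) follows from Theorem~\ref{EFL}.

Let $e\notin B$, and let $\gamma$ be the signed circuit in $B\cup\{e\}$ with $\gamma_e=1$. For $\alpha\in\Z^B$ and $j\in\Z$, the binomial of $\gamma_{(\alpha,j)}$ is
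\begin{equation}\label{fund}
p\,x_{e,j}\,\mu_\alpha-q\,y_{e,j}\,\bar\mu_\alpha ,
\end{equation}
where $\mu_\alpha,\bar\mu_\alpha$ are monomials in the variables of $B_\alpha$. Let $U$ be a chart of $\cR_B$. For each $g\in B$, some $x_{g,i}$ and some $y_{g,i'}$ are invertible on $U$. So we can choose $\alpha$ with $\bar\mu_\alpha$ invertible on $U$. By (A3), locally on $S$ we can choose $j$ with $q$ invertible. Then \eqref{fund} forces $x_{e,j}\neq0$ over $U$, and \eqref{chain} forces $x_{e,n}\neq0$ for $n\geq j$. Likewise $y_{e,-n}\neq0$ for large $n$.

Thus, for large $n$, the preimages of $U$ in $Y_z$ and in all the $Z_m$ with $m\geq n$ lie in $\cR^{(n)}$. The first is closed in the others, which are projective over $U$. So $\pi_B$ is proper. Over a field these preimages coincide for large $m$. By Corollary~\ref{generators}, the image of $Z_m$ in $(\P^1)^{B\times[-m,m]}$ is defined by \eqref{chain} alone. Hence Theorem~\ref{EFL} gives $\pi_{B*}\cO=\cO$ over a field. This proves (2) and the first statement of (3).

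Over $\P^*_\alpha$, the equations \eqref{fund} determine all the remaining coordinates. So $\pi_B$ is a closed immersion there, and thus an isomorphism.

Finally, let $W$ be a component of $Z_n$. It has dimension $r$, so it dominates $(\P^1)^I$ for some $I\subseteq I_n$ with $|I|=r$. This $I$ contains no circuit, so $I=B_\alpha$ for a basis $B$. Over $\Gm^{I}$, the projection from $Z_n$ is injective by \eqref{chain} and \eqref{fund}, and the projection from $Y_z$ is surjective. So the generic point of $W$ is in the image of $Y_z$. As $Z_n$ is reduced, it is the scheme-theoretic image of $Y_z$. Therefore $J(Y_z)$ is kindred. It contains the kindred ideal $J_z$, so the two are equal.
\end{proof}

\section{Binomial subschemes II: The Hilbert scheme}\label{sec:hilb}

We now prove that there are no other flat families. Theorem~\ref{main}(2) is the graphic case of the following result.

\begin{thm}\label{thm:hilb}
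Let $S$ be connected and locally Noetherian, and suppose each $t_{e,i}$ vanishes at every point of $S$. Let $Y\subseteq\cR$ be a closed subscheme, flat over $S$, with fibers of type $M$. Then $Y=Y_z$ for a unique orientation of $M$ and a unique admissible system $z$.
\end{thm}

After a lemma comparing the equations of neighboring circuits, we treat fields, Artinian rings and general bases in turn.

\subsection{Moving one edge}
Let $A$ be local and $J$ a kindred ideal containing the forms \eqref{chain}. Fix a circuit $C$ of $M$. For $\alpha\in\Z^C$, write $f_\alpha$ for the form $f_{C_\alpha}$ of Corollary~\ref{generators}, defined up to a unit. Fix $e\in C$ and $\beta\in\Z^{C-e}$, and write
\[
f_{(\beta,i)}=x_{e,i}\Phi_i-y_{e,i}\Psi_i .
\]

\begin{lemma}\label{line}
Let $i<j$ and $t:=t_{e,i}\cdots t_{e,j-1}$.
\begin{enumerate}
\item If $\Psi_i$ is primitive, then $(\Phi_j,\Psi_j)$ is a unit multiple of $(t\Phi_i,\Psi_i)$.
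\item If $\Phi_j$ is primitive, then $(\Phi_i,\Psi_i)$ is a unit multiple of $(\Phi_j,t\Psi_j)$.
\item In all cases, $\Psi_i\in A\Psi_j$ and $\Phi_j\in A\Phi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D:=(C-e)_\beta\cup\{(e,i),(e,j)\}$, and drop $e$ from the notation. Modulo $x_iy_j-ty_ix_j$, the forms of degree $\one_D$ make up a free module of rank $3\cdot2^{|C|-1}=h(\one_D)+2$. We record an element by its coefficients at $x_ix_j$, $y_ix_j$, $y_iy_j$. The image of $J$ is a free direct summand of rank two. It is spanned by the products of $f_{(\beta,i)}$ with $x_j,y_j$ and of $f_{(\beta,j)}$ with $x_i,y_i$, namely
\begin{align*}
v_1&=(\Phi_i,-\Psi_i,0),& v_2&=(0,t\Phi_i,-\Psi_i),\\
v_3&=(\Phi_j,-t\Psi_j,0),& v_4&=(0,\Phi_j,-\Psi_j).
\end{align*}
Any two of these which are independent modulo $\n$ form a basis of the summand.

If $\Psi_i$ is primitive, then $v_1,v_2$ is a basis. The third entry of $v_4$ gives $\Psi_j=c\Psi_i$ for some $c\in A$. The last two entries of $v_3$ then give $v_3=tcv_1$, so $\Phi_j=tc\Phi_i$. As $f_{(\beta,j)}$ is primitive, $c$ is a unit. This proves (1), and (2) is symmetric. Either conclusion implies (3). If neither $\Psi_i$ nor $\Phi_j$ is primitive, then $\Phi_i$ and $\Psi_j$ are, and $v_1,v_4$ is a basis. Then $v_2\in Av_4$ and $v_3\in Av_1$, which gives (3).
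\end{proof}

\subsection{Over a field}
Let $Y\subseteq\R$ be of type $M$ over a field, and let $J:=J(Y)$. Fix a circuit $C$ of $M$. Let $V_C\subseteq\R_C$ be defined by the $f_\alpha$ for $\alpha\in\Z^C$.

\begin{claim}\label{VC}
For each $e\in C$, the projection $V_C\to\R_{C-e}$ is proper and surjective.
\end{claim}

\begin{proof}
Extend $C-e$ to a basis $B$. Since $Y$ is proper over $\R_B$, it is proper over $\R_{B\cup\{e\}}$, and its scheme-theoretic image there is proper over $\R_B$. By Lemma~\ref{cutout} and Corollary~\ref{generators}, this image is $V_C\times\R_{B-C}$. For the same reasons, the image of $Y$ in $\R_B$ is all of $\R_B$.
\end{proof}

\begin{claim}\label{signs}
There is $\gamma\in\{\pm1\}^C$, unique up to sign, such that every $f_\alpha$ is a linear combination of $X^{\gamma_\alpha}$ and $X^{-\gamma_\alpha}$. Moreover, for $\sigma=\pm\gamma$ and $e\in C$, and with the other coordinates of $\alpha$ fixed,
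\begin{equation}\label{far}
f_\alpha=X^{\sigma_\alpha}\qquad\text{when }\sigma_e\alpha_e\ll0 .
\end{equation}
\end{claim}

\begin{proof}
Call $\alpha\in\Z^C$ \emph{vacant} if $\P_\alpha\cap V_C=\emptyset$. In that case $\prod_{g\in C}x_{g,\alpha_g}y_{g,\alpha_g}$ vanishes on $Y$, so it is a multiple of $f_\alpha$. Hence $f_\alpha=X^{\sigma_\alpha}$ for some $\sigma\in\{\pm1\}^C$, which we call the sign of $\alpha$.

Suppose $\alpha$ and $\alpha+\one_g$ are both vacant, with signs $\sigma$ and $\sigma'$. We show that $\sigma=\sigma'$. This follows from Lemma~\ref{line}(1) or (2) unless $\sigma_g=1$ and $\sigma'_g=-1$. In that remaining case, take a point of $V_C$ over $\P^*_{\alpha|_{C-g}}$, using Claim~\ref{VC}. At this point $x_{g,\alpha_g}=y_{g,\alpha_g+1}=0$. So the point lies on $\P_\alpha$, a contradiction.

Fix $e\in C$. For each $\beta\in\Z^{C-e}$, properness shows that $(\beta,j)$ is vacant for $|j|\gg0$. By the previous paragraph, its sign is a vector $\sigma^+$ for $j\ll0$ and a vector $\sigma^-$ for $j\gg0$, and neither depends on $\beta$. At a point of $V_C$ over $\P^*_\beta$, we have $x_{e,j}\neq0$ for $j\gg0$ and $y_{e,j}\neq0$ for $j\ll0$. Hence $\sigma^-_e=-1$ and $\sigma^+_e=1$.

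By Lemma~\ref{line}(3), every $f_\alpha$ is now a combination of $X^{\sigma^+_\alpha}$ and $X^{\sigma^-_\alpha}$. So $\{\sigma^+,\sigma^-\}$ is the set of sign vectors of all the monomials occurring in the $f_\alpha$, and it does not depend on $e$. Its two members differ at every $e$, so they are opposite.
\end{proof}

\begin{claim}\label{elim}
The vectors $\pm\gamma$ of Claim~\ref{signs}, for all circuits $C$, form an orientation of $M$.
\end{claim}

\begin{proof}
Let $\gamma\neq-\gamma'$ be two of them, with $\gamma_e=-\gamma'_e=1$. Their supports $C,C'$ are distinct, so there are $g\in C-C'$ and $g'\in C'-C$. Choose the coordinates of $\alpha\in\Z^E$ one after another, ending with $\alpha_g$ and $\alpha_{g'}$, each of large absolute value compared with the earlier ones. Applying \eqref{far} to the last coordinate of each circuit, we see that $f_{C''_\alpha}$ is a monomial for every circuit $C''$. By choosing the signs of $\alpha_g$ and $\alpha_{g'}$, we arrange that
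\[
f_{C_\alpha}=X^{\gamma_\alpha}=x_{e,\alpha_e}\mu,\qquad f_{C'_\alpha}=X^{\gamma'_\alpha}=y_{e,\alpha_e}\mu'.
\]
Then $\mu\mu'$ vanishes on $Y$. By Corollary~\ref{generators}, it is divisible by one of the monomials $f_{C''_\alpha}=X^{\gamma''_\alpha}$. This is the elimination axiom.
\end{proof}

Thus $J=J_z$ for a unique orientation and a unique system $z$ satisfying (A1). Condition (A2) follows from Proposition~\ref{binomial}, and (A3) from \eqref{far}. By Lemma~\ref{cutout}, $Y=Y_z$. Together with Theorem~\ref{thm:flat}(3), which gives uniqueness, this proves Theorem~\ref{thm:hilb} over a field.

\subsection{Over an Artinian ring}
Let $S=\Spec A$, with $(A,\n)$ Artinian local with residue field $k$. The closed fiber $Y_k$ is described by the previous subsection. The first task is to lift its equations.

\begin{claim}\label{h0}
For each circuit $C$ of $M$ and each $\alpha\in\Z^C$, we have
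\[
h^0(Y_k,\cO(\one_{C_\alpha}))\leq2^{|C|}-1.
\]
\end{claim}

\begin{proof}
Let $K:=k(c_e\mid e\in C)$, with the $c_e$ algebraically independent. It is enough to prove the bound over $K$. For $F\subseteq C$, let $Y^F\subseteq Y_K$ be cut out by the forms $l_e:=x_{e,\alpha_e}-c_ey_{e,\alpha_e}$ with $e\in F$. If $e\notin F$, then $l_e$ is a nonzerodivisor on $Y^F$, because $c_e$ is transcendental over a field of definition of $Y^F$. Also, $\cO(\one_{(e,\alpha_e)})$ is trivial on $Y^{F\cup\{e\}}$. The exact sequences given by multiplication by the $l_e$ therefore yield
\[
h^0(Y_K,\cO(\one_{C_\alpha}))\leq\sum_{F\subseteq C}h^0(Y^F,\cO).
\]
The scheme $Y^C$ is empty, since $f_\alpha$ does not vanish at $(c_e)$. If $F\neq C$, extend $F$ to a basis $B$. Then $Y^F$ is the base change of $\pi_B\colon Y_k\to\R_F\times\R_{B-F}$ along the flat morphism $\Spec K\to\R_F$ given by $(c_e)_{e\in F}$. By Theorem~\ref{thm:flat} and flat base change, $H^0(Y^F,\cO)=H^0(\R_{B-F}\otimes K,\cO)=K$.
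\end{proof}

Sections of $\cO_Y(u)$ which are linearly independent on $Y_k$ are linearly independent over $A$. Indeed, a nontrivial relation can be multiplied into a nontrivial relation with coefficients in the socle of $A$. By flatness, the tensor product of the socle with $\cO_{Y_k}(u)$ injects into $\cO_Y(u)$, so there is no such relation.

Take $u=\one_{C_\alpha}$. By flatness and Claim~\ref{h0}, the length of $H^0(Y,\cO(u))$ is at most $2^{|C|}-1$ times that of $A$. Some $2^{|C|}-1$ monomials of degree $u$ are independent on $Y_k$, so they form a basis of $H^0(Y,\cO(u))$. Expressing the remaining monomial in this basis gives a primitive form $f_\alpha$ vanishing on $Y$.

Let $J$ be generated by these forms, for all $C$ and $\alpha$, and by \eqref{chain}. It reduces to $J(Y_k)$. Monomials forming a basis of $(k[x,y]/J(Y_k))_u$ generate $(A[x,y]/J)_u$ by Nakayama's lemma, and they are independent on $Y$. Hence $J$ is kindred.

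\begin{claim}
Let $\pm\gamma$ be the signed circuits on $C$ determined by $Y_k$. Then each $f_\alpha$ is an $A$-linear combination of $X^{\gamma_\alpha}$ and $X^{-\gamma_\alpha}$.
\end{claim}

\begin{proof}
Choose $\nu$ with $\n^\nu=0$, so that any product of $\nu$ of the $t_{g,i}$ is zero. Let $\sigma=\pm\gamma$, and suppose $f_\alpha\equiv X^{\sigma_\alpha}$ modulo $\n$. Replace $\alpha_g$ with $\alpha_g-\nu\sigma_g$. By Lemma~\ref{line}(1) or (2), this deletes the terms whose sign at $g$ is $-\sigma_g$, and keeps the coefficients of the others up to a common unit. Doing so for each $g\in C$, we find that $f_{\alpha-\nu\sigma}$ is exactly the monomial of sign $\sigma$. Therefore \eqref{far} holds over $A$, and Lemma~\ref{line}(3) gives the claim.
\end{proof}

So $J=J_z$. The system $z$ satisfies (A2) by Proposition~\ref{binomial}, and (A3) because its reduction does. We have $Y\subseteq Y_z$, with equality over $k$. As $Y$ is flat, its ideal $\mathcal I$ in $Y_z$ satisfies $\mathcal I=\n\mathcal I$. Hence $Y=Y_z$.

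\subsection{Proof of Theorem~\ref{thm:hilb}}
Each point of $S$ determines an orientation of $M$. Suppose $s'$ specializes to $s$, and let $\gamma$ be a signed circuit at $s'$. By \eqref{far}, some $X^{\gamma_\alpha}$ vanishes on $Y_{s'}$. By flatness over the reduced closure of $s'$, it vanishes on $Y_s$ too, so $\gamma$ is a signed circuit at $s$. As $S$ is connected and locally Noetherian, the orientation is constant.

Let $\gamma$ be a signed circuit with support $C$, let $e\in C$ satisfy $\gamma_e=1$, and extend $C-e$ to a basis $B$. Let $\alpha\in\Z^B$. Over $\P^*_\alpha$, the projection $Y\to\cR_B$ is an isomorphism on each fiber over $S$, by Theorem~\ref{thm:flat}(3). By the fiberwise criterion for flatness it is \'etale, radicial and surjective there, hence an isomorphism. So the unit section of $\P^*_\alpha\cong\Gm^B$ lifts uniquely to a section of $Y$ over $S$.

If $Y=Y_z$, then \eqref{fund} shows that $z_{\gamma_{(\alpha,j)}}$ is the value of $(y_{e,j}:x_{e,j})$ on this section. This proves uniqueness. For existence, define $z$ by this rule and by (A1), making one choice of the auxiliary data for each circuit of $\wt M$ that is not a digon. By the Artinian case, $z$ is admissible and $Y=Y_z$ over every Artinian quotient of every local ring of $S$. By Krull's intersection theorem, both statements hold over $S$. \qed

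\begin{cor}\label{cor:orient}
Over any field, each orientation of $M$ arises from a subscheme of $\R$ of type $M$. In particular, such a subscheme exists if and only if $M$ is orientable.
\end{cor}

\begin{proof}
Order $\wt E$ totally so that $|i+\frac12|$ is nondecreasing in $(e,i)$. Give $(e,i)$ the sign $1$ if $i<0$ and $-1$ otherwise. Put $z_\gamma=(1:0)$ if $\gamma$ agrees with this sign at the largest element of its support, and $z_\gamma=(0:1)$ otherwise. Then (A1) and (A3) hold. Given a pencil, rotate so that its largest element is in $P_n$. Then $z_{\gamma_1}=\dots=z_{\gamma_{n-1}}$, so $p_iq_j=q_ip_j=0$ for $i<j<n$, and \eqref{pencil} holds. Now apply Theorems~\ref{thm:flat} and~\ref{thm:hilb}.
\end{proof}

\begin{remark}
Neither condition in Definition~\ref{def:type} can be dropped. Let $G$ consist of two parallel edges $e,g$. For smooth points $P\in\R_e$ and $P'\in\R_g$, the curve $(\{P\}\times\R_g)\cup(\R_e\times\{P'\})$ satisfies (a), and is not $\T$-invariant. The union of the graphs of $w\mapsto w^2$ in the squares $\P_{(i,i)}$ satisfies (b), and is invariant under a one-dimensional subtorus of $\Gm^2$. Replacing one of the graphs with that of $w\mapsto w^2+cw$ gives a flat deformation which preserves (b) and destroys the invariance.
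\end{remark}

\section{Binomial subschemes III: Degenerations of tori}\label{sec:deg}

We return to the oriented graph $G$, and locate the degenerations of $\T$ and the arrangements $\YAE$ in the Hilbert scheme.

\subsection{Closures of translates of the torus}\label{sec:closure}
Let $O$ be a valuation ring with fraction field $K$. Let $w\in(K^*)^{\wt E}$ be such that each $t_{e,i}:=w_{e,i}/w_{e,i+1}$ lies in the maximal ideal. Then $x_\epsilon/y_\epsilon=w_\epsilon$ defines a point of the generic fiber $\Gm^E$ of $\cR$, and every $K$-point of that fiber has this form. Put
\[
z^w_\gamma:=(1:w^\gamma)\in\P^1(K)=\P^1(O),\qquad\text{where } w^\gamma:=\prod_\epsilon w_\epsilon^{\gamma_\epsilon}.
\]
This system satisfies (A1), and it satisfies \eqref{balance} whenever $\sum\gamma_k=0$. In particular (A2) holds, so $Y_{z^w}$ is flat by Theorem~\ref{thm:flat}(1). Its generic fiber is $\T w$, because the cycles of $G$ generate the lattice of characters trivial on $\T$. Hence $Y_{z^w}$ is the scheme-theoretic closure of $\T w$.

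Let $z$ be admissible over the residue field. Since $J(Y_z)$ is one-dimensional in the degree of each cycle, the special fiber of $Y_{z^w}$ equals $Y_z$ if and only if $z^w$ reduces to $z$.

\begin{proof}[Proof of Corollary~\ref{corAE}]
Take $O=\kappa[[t]]$ and
\begin{equation}\label{wAE}
w_{e,i}:=b_e\,a_e^{\,i}\,t^{\m_e-i\ell_e},\qquad\text{so that}\qquad t_{e,i}=a_e^{-1}t^{\ell_e}.
\end{equation}
Since $\ell_e>0$, the system $z^w$ is admissible. The family of \cite[Thm.~7.2]{AE2} is defined by the equations
\[
\prod_e\big(x_{e,\alpha_e}/y_{e,\alpha_e}\big)^{\gamma_e}=\prod_e w_{e,\alpha_e}^{\gamma_e},
\]
with denominators cleared, for all $\alpha\in\Z^E$ and all integral flows $\gamma$ on $G$. These hold on $\T w$, hence on its closure $Y_{z^w}$, and they include the equations of $Y_{z^w}$. So the family is $Y_{z^w}$. Setting $t=0$ gives the equations of \cite[Thm.~6.3]{AE2}, whose zero set is $\YAE$ by that theorem. Now apply Theorem~\ref{thm:flat}.
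\end{proof}

\begin{remark}\label{rem:sign}
The chain equations in \cite[\S7.2]{AE2} are printed with $a_et^{\ell_e}$. We read them with $a_e^{-1}t^{\ell_e}$, as in \eqref{wAE}. This is needed for compatibility with the other equations on the generic fiber, and does not affect the special fiber.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:deg}(1)}
Necessity follows from Subsection~\ref{sec:closure}. Conversely, assume that \eqref{balance} holds whenever $\sum\gamma_k=0$. Call a cycle $\gamma$ \emph{neutral} if $p_\gamma q_\gamma\neq0$, and let $\Lambda\subseteq\Z^{(\wt E)}$ be generated by the neutral cycles. By \eqref{balance}, the rule $\gamma\mapsto q_\gamma/p_\gamma$ defines a character of $\Lambda$. As $\kappa^*$ is divisible, it extends to a character $\chi$ of $\Z^{(\wt E)}$.

Let $\Gamma:=(\Z^{(\wt E)}/\Lambda)\otimes\Q$. Again by \eqref{balance}, no nonempty sum of cycles with $q_\gamma=0$ vanishes in $\Gamma$. So $\Gamma$ has a total order, compatible with addition, in which these cycles are positive. Let $K:=\kappa((t^\Gamma))$ be the field of Hahn series, and put $w_\epsilon:=\chi(\epsilon)t^{[\epsilon]}$, where $[\epsilon]$ is the class of $\epsilon$ in $\Gamma$. The digons $\delta_{e,i,j}$ are positive, so the $t_{e,i}$ lie in the maximal ideal. By construction, $z^w$ reduces to $z$. \qed

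\subsection{Proof of Theorem~\ref{thm:deg}(2)}
For an oriented cycle $\gamma$ of $G$ and $\alpha\in\Z^E$, write $\gamma\alpha:=(\gamma_e\alpha_e)_e$. Then $\rho(\gamma_\alpha)=(\gamma,-\gamma\alpha)$ and $\rho(\delta_{e,i,j})=(0,(j-i)\one_e)$.

For $w$ as in \eqref{wAE}, the character $\epsilon\mapsto w_\epsilon$ factors through $\rho$, and $w^{\gamma_\alpha}$ has valuation $\langle\m,\gamma\rangle-\langle\ell,\gamma\alpha\rangle$. This valuation is unchanged when $\alpha$ is translated by any $\lambda\in\Z^E$ with $(\ell_e\lambda_e)_e$ in the cut lattice. So both conditions are necessary.

Conversely, assume they hold, and let $\Pi\subseteq\Z^E$ be a group of periods of rank $|V|-1$. We construct $\ell$, then $\m$, then $a$ and $b$.

\begin{claim}\label{length}
There is $\ell\in\Z_{>0}^E$ such that, for each oriented cycle $\gamma$ of $G$ with support $C$, the group $\gamma\Pi$ spans the hyperplane $\langle\ell,\cdot\rangle=0$ of $\Q^C$.
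\end{claim}

\begin{proof}
Suppose some $\lambda\in\Pi$ has $\gamma\lambda\geq0$ and $\gamma_e\lambda_e>0$. Choose $\alpha$ with $f_\alpha=X^{\gamma_\alpha}$. For large $N$, adding $N\lambda_e$ to $\alpha_e$ turns $f_\alpha$ into the monomial of sign $-\gamma$, by \eqref{far}. Adding $N\lambda_g$ to the other coordinates does not change this, by Lemma~\ref{line}. This contradicts periodicity. So every nonzero vector of $\gamma\Pi$ has entries of both signs.

In particular, an element of $\Pi$ which vanishes on a spanning tree is zero, as one sees from the fundamental cycles. Hence $\Pi\otimes\Q$ surjects onto $\Q^F$ if and only if $F$ is a forest. Thus $\Pi\otimes\Q\subseteq\Q^E$ represents the matroid of $G$. Two subspaces representing the same binary matroid differ by a scaling of the coordinates, by a theorem of Brylawski and Lucas; see \cite[Prop.~6.6.5]{Oxl}. So there are nonzero rational numbers $\ell_e$ such that $\lambda\mapsto(\ell_e\lambda_e)_e$ takes $\Pi\otimes\Q$ to the cut space. Then $\gamma\Pi$ spans the stated hyperplane. By the first paragraph, $\ell$ has constant sign on each cycle. We may therefore replace it with $|\ell|$ and clear denominators.
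\end{proof}

\begin{claim}\label{twist}
There is $\m\in\Q^E$ such that $\langle\m,\gamma\rangle\geq\langle\ell,\gamma\alpha\rangle$ whenever $p_{\gamma_\alpha}\neq0$, with strict inequality if $q_{\gamma_\alpha}=0$.
\end{claim}

\begin{proof}
Take finitely many of these inequalities, with repetitions allowed. Denote their indices by $(\gamma_k,\alpha_k)$ and the corresponding points of $z$ by $(p_k:q_k)$. Suppose that $\sum\gamma_k=0$ in $\Z^E$, and put $\mu:=\sum\gamma_k\alpha_k$. We show that
\begin{equation}\label{motzkin}
\langle\ell,\mu\rangle\leq0,\quad\text{with strict inequality if some }q_k=0 .
\end{equation}
If the family splits into two parts with no common edge, we treat each separately. So assume it does not, and let $W$ be the union of the supports. By Claim~\ref{length}, $\sum_k\gamma_k\Pi$ then has finite index in the kernel of $\langle\ell,\cdot\rangle$ on $\Z^W$.

Repeating the whole family, or translating some $\alpha_k$ by elements of $\Pi$, changes neither the sign of $\langle\ell,\mu\rangle$ nor the vanishing of the $p_k$ and $q_k$. Using these operations, we may assume that $\mu=c\one_e$ for some $e\in W$ and $c\in\Z$. If $c>0$, add the digon $\delta_{e,0,c}$ to the family. The images under $\rho$ then sum to zero, and \eqref{balance} gives $\prod p_k=0$, a contradiction. If $c=0$, then \eqref{balance} gives $\prod q_k=\prod p_k\neq0$. This proves \eqref{motzkin}.

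For fixed $\gamma$, the right-hand sides of the inequalities are integers. They are bounded above, by \eqref{motzkin} applied together with an inequality for $-\gamma$, which exists by (A3). So the system is equivalent to a finite subsystem. By Motzkin's transposition theorem, \eqref{motzkin} is exactly the condition for this subsystem to have a rational solution.
\end{proof}

Multiply $\ell$ and $\m$ by a common positive integer so that $\m$ is integral. By \eqref{balance}, the rule $\rho(\gamma)\mapsto q_\gamma/p_\gamma$ on the neutral cycles of $\wt G$ extends to a character $\chi$ of $\Z^E\oplus\Z^E$. Put $b_e:=\chi(\one_e,0)$ and $a_e:=\chi(0,\one_e)^{-1}$, and define $w$ by \eqref{wAE}. Apply Claim~\ref{twist} to $\gamma$ and to $-\gamma$. It shows that $w^{\gamma_\alpha}$ has positive valuation if $q_{\gamma_\alpha}=0$, has negative valuation if $p_{\gamma_\alpha}=0$, and equals $q_{\gamma_\alpha}/p_{\gamma_\alpha}$ otherwise. So $z^w$ reduces to $z$, and $Y_z=\YAE$. \qed

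\subsection{Proof of Theorem~\ref{thm:deg}(3)}
Suppose that $G$ has no cycle of length at least three. Give the edges in each parallel class of $\wt G$ a common direction. Then every oriented cycle is a difference $\epsilon-\epsilon'$ of parallel edges. Write $\epsilon\preceq\epsilon'$ if $\epsilon=\epsilon'$ or $p_{\epsilon-\epsilon'}\neq0$. By (A2), this relation is transitive.

A sequence of cycles with sum zero splits into sequences $\epsilon_1-\epsilon_2,\dots,\epsilon_s-\epsilon_1$ with the $\epsilon_i$ distinct. Consider one of these. If either side of \eqref{balance} is nonzero, transitivity gives $\epsilon_i\preceq\epsilon_j$ for all $i,j$. Then all the cycles $\epsilon_i-\epsilon_j$ are neutral, and (A2) says that their ratios $q/p$ form a multiplicative cocycle. So \eqref{balance} holds, and $Y_z$ is a degeneration of the torus by (1).

Now suppose that $G$ has an oriented cycle $\gamma$ whose support $C$ has at least three edges. Let $\ell_e=2^{|E|}$ and $a_e=b_e=1$ for all $e$. Let $\m$ be zero on $C$ and take the values $1,2,4,\dots$ on the other edges. Let $z$ be the reduction of $z^w$, with $w$ as in \eqref{wAE}. For a cycle $\gamma'\neq\pm\gamma$ of $G$, the integer $\langle\m,\gamma'\rangle$ is not divisible by $2^{|E|}$. So the neutral cycles of $z$ are the $\pm\gamma_\alpha$ with $\sum_e\gamma_e\alpha_e=0$.

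A theta subgraph of $\wt G$ contains at most one neutral cycle. Otherwise all three would be neutral, and three vectors equal to $\pm\gamma$ would sum to zero. If it contains exactly one, then the valuations of the other two have opposite signs. Both sides of (A2) then vanish, whatever the value at the neutral cycle. We may therefore change the values of $z$ at the neutral cycles $\gamma_\alpha$ at will, adjusting those at $-\gamma_\alpha$ by (A1), and $z$ stays admissible.

Choose three edges of $C$. For each permutation $\pi$ of $(-1,0,1)$, define $\alpha^\pi\in\Z^C$ by requiring that $\gamma\alpha^\pi$ be $\pi$ on these edges and zero elsewhere. The six cycles $\gamma_{\alpha^\pi}$ are distinct and neutral, and
\[
\sum_\pi\operatorname{sgn}(\pi)\,\gamma_{\alpha^\pi}=0 .
\]
Give five of them the value $(1:1)$ and the sixth the value $(1:c)$, with $c\neq0,1$. Then \eqref{balance} fails, so $Y_z$ is not a degeneration of the torus. \qed

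\end{document}
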